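# On the largest Lense–Thirring signal available to the Mars Global Surveyor, or to any orbiter of an oblate planet

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine how much of the Lense–Thirring perturbation of a satellite survives the fit of its initial state. In first-order secular theory for an oblate planet, the surviving root-mean-square (RMS) displacement $D$ stays bounded on every fixed orbit as the tracking time $T$ increases. For every eccentricity, inclination and $T$,

$$D^2\le \frac{5}{3\sqrt3}\,\frac{(GS/c^2)^2\,T}{J_2R^2(1-e^2)\sqrt{GMa}},$$

and the constant is sharp. If positions have systematic errors of RMS size $\sigma$, the best relative accuracy that any estimator can guarantee is exactly $\sigma/D$. For six years of the Mars Global Surveyor (MGS), $D\le7$ mm, and no martian orbit gives more than 22 cm. This excludes a gravitomagnetic origin of the metre-level MGS record. Two counter-orbiting equatorial spacecraft with the semimajor axis of MGS and $e=0.047$ give 11.3 cm. This is sixteen times the signal of a circular polar pair, and errors in the static zonal harmonics do not reduce it.

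## 1. Introduction

In Refs. [1, 2] Iorio attributed the out-of-plane orbit overlap differences of MGS [3], whose mean is 1.6 m, to the Lense–Thirring effect [4]. The main result of Ref. [2] is a fitted slope of magnitude $0.64\pm0.26$ m yr$^{-1}$. It is read as $\mu=1.03\pm0.41$, where $\mu=0$ in Newtonian gravity and $\mu=1$ in general relativity.

Krogh objected in Ref. [5] that the overlaps are unsigned and compare only adjacent arcs. Sindoni et al. in Ref. [6] propagated several errors into the node rate. In particular, they found that an inclination error equivalent to 15 cm mimics fifteen times the effect. Iorio answered in Ref. [2] that such large drifts do not appear in the record, and studied a dedicated Mars mission in Ref. [7].

The established way of removing the zonal harmonics is to use two counter-orbiting polar satellites [8], or two satellites with supplementary inclinations [9], for which the pericentres can also be used [10]. An accuracy near $10^{-3}$ has been reported with LAGEOS and LARES 2 [11]. The coupling of $J_2$ to the errors in the orbital elements is debated there too [11, 12]. These studies give error budgets for chosen observables and orbits. To my knowledge, none gives a limit valid for all observables and orbits, or a configuration that reaches it.

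The open questions are: I) how much of the signal survives on a given orbit; II) how large it can be on any orbit; III) what accuracy can be guaranteed, and whether this requires a known gravity field; IV) how much of the signal enters the MGS overlaps; V) what remains true beyond secular theory.

Below I answer them in turn. The main results are the sharp inequality in II) and the optimal configuration in III). The underlying idea, that a shift of the actions can restore the frequencies of a perturbed system, is Kolmogorov's [13]. A related loss of sensitivity to a dynamical parameter was found numerically for the standard map by Spoto and Milani in Ref. [14]. I report no new measurement: all the new figures are evaluations of the formulas derived here.

## 2. The arguments

### 2.1 The characteristic length of the problem

Consider a planet of mass $M$, radius $R$, angular momentum $S$ and oblateness $J_2>0$. Let $a,e,i,\Omega,\omega,\ell$ be the mean Keplerian elements of a satellite, referred to the equator, and let $n=\sqrt{GM/a^3}$. I use the abbreviations

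$$\eta=\sqrt{1-e^2},\quad q=e^2,\quad x=\cos i,\quad s=\sin i,\quad y=x^2,\quad z=s^2=1-y.$$

The standard secular rates are [4, 15]

$$\dot\Omega=-Kx+\mu\varepsilon,\qquad \dot\omega=\tfrac12K(5y-1)-3\mu\varepsilon x,\qquad \dot\ell=n+O(K),\tag{1}$$

where

$$K=\frac{3nJ_2R^2}{2a^2\eta^4},\qquad \varepsilon=\frac{2\Gamma}{a^3\eta^3},\qquad \Gamma=\frac{GS}{c^2}.$$

For a tracking interval $[-T/2,T/2]$, put

$$\theta=\varepsilon/K,\qquad \tau=T/\sqrt{12},\qquad u=K\tau .$$

I define the *surviving signal* $D$ by

$$D^2=\min\ \frac1T\int_{-T/2}^{T/2}\big\langle|\delta\mathbf r|^2\big\rangle\,dt.\tag{2}$$

Here $\delta$ denotes the difference between the orbit with $\mu=1$ and a Newtonian orbit *in the same Newtonian field*. The brackets denote the average over one revolution, and the minimum is over the six initial conditions of the Newtonian orbit.

Points I)–IV) are statements about the *secular model*. By this I mean Eq. (1), linearized in $\varepsilon$, at leading order in $K/n$ for fixed $e,i,u$. Short-period terms are of higher order in $K/n$.

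In this model $\delta\ell$ is a freely adjustable affine function of time. Indeed, any $\delta\dot\ell$ of order $\varepsilon$ is produced by $\delta a/a=O(\theta K/n)$. The direct displacement due to this $\delta a$, and its effect on the other two rates, are of relative order $K/n$.

For Mars I adopt $GM=4.2828\times10^{13}$ m$^3$ s$^{-2}$, $R=3396$ km, $J_2=1.9566\times10^{-3}$ and $S=1.92\times10^{32}$ kg m$^2$ s$^{-1}$. For MGS I take $a=3796$ km, $i=92.9^\circ$, $e\le0.01$, and the span $T=2171$ d of Ref. [2]. Then

$$a\varepsilon=0.62\ {\rm m\,yr^{-1}},\quad K=2.08\times10^{-6}\ {\rm s^{-1}},\quad K/n=2.3\times10^{-3},\quad u=112.5 .$$

In Ref. [2] the feasibility of a test was judged from the length $S/(Mc)=1.0$ m. The length that controls Eq. (2) turns out to be a hundred times smaller:

$$a\theta=9.5\ {\rm mm}.\tag{3}$$

For the node of a nearly polar orbit, this scale is implicit in the inclination error of Ref. [6].

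### 2.2 Answers to the five questions

#### I) The signal on a given orbit

I first express the displacement through the elements. Formulas of this kind are known [16], and I include a derivation for completeness.

Put $\delta\psi=\delta\omega+x\,\delta\Omega$. At fixed $a$,

$$\frac{\langle|\delta\mathbf r|^2\rangle}{a^2}=\frac{5-4q}{2\eta^2}\,\delta e^2+\frac52\,q\,\delta\psi^2+(\delta\ell+\eta\,\delta\psi)^2+B\,(\delta i^2+z\,\delta\Omega^2).\tag{4}$$

The coefficient $B$ depends on the direction of the tilt relative to the pericentre, and satisfies

$$B_-\equiv\tfrac12(1-q)\le B\le B_+\equiv\tfrac12(1+4q).$$

To derive Eq. (4), use the apsidal coordinates $X=a(\cos E-e)$ and $Y=a\eta\sin E$. The average has weight $\rho\,dE/2\pi$, where $\rho=1-e\cos E$. There are three contributions.

*Tilt.* The out-of-plane displacement is a linear form in $(X,Y)$ whose coefficients have squared norm $\delta i^2+z\,\delta\Omega^2$. Since $\langle X^2\rangle=a^2B_+$, $\langle Y^2\rangle=a^2B_-$ and $\langle XY\rangle=0$, it gives the last term.

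*Rotation and phase.* The variations $\delta\psi$ and $\delta\ell$ give

$$a^2\big[(1+\tfrac32q)\,\delta\psi^2+2\eta\,\delta\psi\,\delta\ell+\delta\ell^2\big],$$

which equals the two middle terms. Their cross terms with $\delta e$ are odd in $\ell$ and average to zero.

*Eccentricity.* At fixed $\ell$,

$$\partial_eX=-a\Big(1+\frac{\sin^2E}{\rho}\Big),\qquad \partial_eY=\frac{a\sin E\,(\cos E-e)}{\eta\rho}.$$

Let $I=\int_0^{2\pi}\sin^4E\,dE/(2\pi\rho)$. Using $(\cos E-e)^2=\rho^2-\eta^2\sin^2E$, the two mean squares are $a^2(2+I)$ and $a^2[1/(2\eta^2)-I]$. Their sum gives the first term.

Now suppose that $e>0$ and $s>0$, and write

$$\delta e=\theta\eta^2\alpha/e,\qquad \delta i=-\theta\beta/s .$$

Then $\delta K=4\varepsilon\alpha$ and $\delta x=\theta\beta$. Equation (1) gives $\delta\dot\psi=-2\varepsilon r_1$ and $\delta\dot\Omega=\varepsilon r_2$, where

$$r_1=x-(3y-1)\alpha-2x\beta,\qquad r_2=1-4x\alpha-\beta.\tag{5}$$

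Replace $B$ in Eq. (4) by either of its constant bounds. The best choice is then $\delta\ell=-\eta\,\delta\psi$, with $\delta\psi=\delta\Omega=0$ at $t=0$. Since the mean of $t^2$ is $\tau^2$,

$$F(B_-)\le\frac{D^2}{(a\theta)^2}\le F(B_+),\qquad F(B)=\min_{\alpha,\beta}\big[P_1\alpha^2+P_2\beta^2+W_1r_1^2+W_2r_2^2\big].\tag{6}$$

The weights are

$$P_1=\frac{5g^2}{2q},\quad P_2=\frac Bz,\quad W_1=10qu^2,\quad W_2=Bzu^2,\qquad g=\sqrt{(1-q)(1-\tfrac45q)}.$$

The two bounds in Eq. (6) agree to relative order $e^2$.

A least-squares minimum is a ratio of Gram determinants. Apply the Cauchy–Binet formula to the augmented rows $(1,0,0)$, $(0,1,0)$, $(3y-1,2x,x)$ and $(4x,1,1)$. This gives $F=\mathcal N/\Delta$, with

$$\begin{aligned}
\mathcal N&=P_1P_2(yW_1+W_2)+W_1W_2\big[yP_1+(1+y)^2P_2\big],\\
\Delta&=P_1P_2+P_1(4yW_1+W_2)+P_2\big[(3y-1)^2W_1+16yW_2\big]+(1+5y)^2W_1W_2 .
\end{aligned}\tag{7}$$

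The boundary cases are simpler. If $e=0$, a small eccentricity changes no rate at first order and only adds to the distance. The same holds for a small tilt if $s=0$. Minimizing over the remaining variable gives

$$\frac{D^2}{(a\theta)^2}=\frac{zu^2}{2(1+z^2u^2)}\quad(e=0),\qquad\qquad \frac{D^2}{(a\theta)^2}=\frac{P_1W_1}{P_1+4W_1}\quad(s=0).\tag{8}$$

If $e=s=0$, then $D=0$ at this order.

The linear system $r_1=r_2=0$ has determinant $-(1+5y)$, which *never vanishes*. Its solution is

$$\delta e=\theta\,\frac{(1-e^2)\cos i}{e\,(1+5\cos^2i)},\qquad \delta i=-\theta\,\frac{1+\cos^2i}{\sin i\,(1+5\cos^2i)}.\tag{9}$$

With these constant offsets, a Newtonian orbit has *all three frequencies* of the relativistic one. Together with Eq. (8), this proves that *on every fixed orbit $D$ stays bounded as $T\to\infty$*.

For MGS, the choice $\alpha=0$, $\beta=1$ in Eq. (6) gives

$$D\le a\theta\sqrt{B_+/z+10qyu^2}\le7.0\ {\rm mm}.\tag{10}$$

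Around a spherical Mars the same fit would leave $a\varepsilon s\tau/\sqrt2=0.76$ m. The oblateness therefore hides 99% of that signal, *even when it is known exactly*.

#### II) The largest possible signal

The offsets (9) diverge for nearly circular or nearly equatorial orbits. One may therefore hope to recover a linear growth by adapting the orbit to the tracking time. The following theorem shows how much can be recovered.

**Theorem 1.** *In the secular model, for all $0\le e<1$, all orientations of the orbit and all $T>0$,*

$$D^2\le\frac54\,(a\theta)^2u=\frac{5}{3\sqrt3}\,\frac{\Gamma^2\,T}{J_2R^2(1-e^2)\sqrt{GMa}}.\tag{11}$$

*An equatorial orbit with $4e^2u=g$ has $D^2=\frac54g\,(a\theta)^2u$. Along these orbits $g\to1$ as $u\to\infty$, so the constant cannot be lowered.*

*Proof.* Note that $P_1W_1=25g^2u^2$ and $P_2W_2=B^2u^2$.

The first expression in Eq. (8) is at most $u/4$. The second is at most $\frac14\sqrt{P_1W_1}=\frac54gu$, with equality when $P_1=4W_1$, that is, when $4qu=g$. This equation has a root $q\in(0,1)$ for every $u>0$, and the root tends to zero as $u\to\infty$. This settles the boundary cases and the sharpness.

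Now let $q,z>0$ and $B=B_+=\frac12+2q$. I must show that $\mathcal N\le\frac54u\Delta$.

*Step 1: a sufficient condition independent of $u$.* By Eq. (7),

$$qz\,\mathcal N=n_0u^2+n_1u^4,\qquad qz\,\Delta=d_0+d_1u^2+d_2u^4,$$

where

$$\begin{aligned}
n_0&=\tfrac52g^2B\,(10qy+Bz), \qquad n_1=10Bqz\big[\tfrac52g^2yz+Bq(1+y)^2\big],\\
d_0&=\tfrac52g^2B, \qquad\qquad\qquad\quad\ \ d_2=10Bq^2z^2(1+5y)^2,\\
d_1&=100g^2qyz+\tfrac52g^2Bz^2+10Bq^2(3y-1)^2+16B^2qyz .
\end{aligned}$$

The arithmetic–geometric mean (AM–GM) inequality gives

$$n_0u\le\tfrac54d_0+\frac{n_0^2u^2}{5d_0},\qquad n_1u^3\le\tfrac54d_2u^4+\frac{n_1^2u^2}{5d_2}.$$

Hence the claim holds for all $u$ whenever

$$Q\equiv\frac1B\Big(\frac{25}4d_1-\frac{n_0^2}{d_0}-\frac{n_1^2}{d_2}\Big)\ge0 .$$

*Step 2: a lower bound for $Q$.* Put $h=(1+y)^2/(1+5y)$. Expansion gives

$$(1+5y)^2(y^2+z^2-h^2)=y\,(49y^3-34y^2+y+4).$$

The right side is nonnegative, because

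$$\tfrac{49}2y^3+\tfrac{49}2y^3+4\ge3\cdot2401^{1/3}\,y^2\ge34y^2 .$$

So $h^2\le y^2+z^2$. Using also $y/(1+5y)\le\frac16$ and $1+y\le1+5y$, I obtain

$$\frac{n_1^2}{Bd_2}\le\tfrac{125}{72}g^4z^2+50g^2Bqyz+10B^2q^2(y^2+z^2).$$

Moreover,

$$\frac{n_0^2}{Bd_0}=250g^2q^2y^2+50g^2Bqyz+\tfrac52g^2B^2z^2 .$$

Writing $3y-1=2y-z$ in $d_1$ and collecting terms,

$$Q\ge C_1z^2+C_2\,qyz+C_3\,q^2y^2,$$

with

$$\begin{aligned}
C_1&=\tfrac52g^2\big(\tfrac{25}4-B^2-\tfrac{25}{36}g^2\big)+10q^2\big(\tfrac{25}4-B^2\big),\\
C_2&=625g^2/B+100B(1-g^2)-250q,\\
C_3&=250(1-g^2)-10B^2 .
\end{aligned}$$

These coefficients are bounded as follows.

- Since $\frac{25}4-B^2=2(1-q)(3+2q)\ge6g^2$, one has $C_1\ge0$.
- Since $B\le\frac52$, one has $C_2\ge250(1-q)-200(1-q)(1-g^2)\ge50(1-q)$.
- Finally, $C_3=430q-240q^2-\frac52\ge190q-\frac52$.

Thus $Q\ge0$ if $q\ge1/76$. If $q<1/76$, then $C_2\ge49$ and $C_3\ge-\frac52$, so $Q\ge0$ provided that $z\ge q/10$.

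*Step 3: the remaining region, $q<1/76$ and $z<q/10$.* Here $y>0.99$ and $B<0.53$. Since $g\le1-q/2$, one has $2y(1-g)\ge yq\ge z$, which means $3y-1\ge2gy$. By AM–GM,

$$Z\equiv\tfrac54u\big[P_1+(3y-1)^2W_1\big]-yP_1W_1\ \ge\ \tfrac{25}2gu^2(3y-1-2gy)\ \ge0 .$$

In Eq. (7), use $(1+5y)^2\ge(3y-1)^2$ and $(1+y)^2\le4$, and drop the term $16yP_2W_2$ from $\Delta$. This gives

$$\tfrac54u\Delta-\mathcal N\ge(P_2+W_2)Z+5uyP_1W_1-B^2u^2(P_1+4W_1).$$

As $P_2+W_2\ge2Bu$ and $Z\ge0$, the right side is at least

$$Bu^2\Big\{\big(\tfrac52-B\big)P_1+\big[\tfrac52(3y-1)^2-4B\big]W_1\Big\}+(5-2B)\,uyP_1W_1 .$$

Every term is nonnegative. ∎

The theorem yields bounds that contain no orbital element. The pericentre must lie above the surface, so $a(1-e)\ge R$.

For $e\le0.6$ one has $(1+e)^2(1-e)\ge1$, and therefore $\eta^2\sqrt a\ge\sqrt R$. Hence

$$D^2\le\frac{10}3\,\frac{\Gamma^2\tau}{J_2R^2\sqrt{GMR}}\qquad(e\le0.6).\tag{12}$$

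For $e\ge\frac14$ one has $B_+\le10q$. The choice $\alpha=\beta=0$ in Eq. (6) then gives $D^2\le40e^2\Gamma^2\tau^2/(ap^3)$, where $p=a\eta^2$. Multiplication by the square of Eq. (11) eliminates $a$:

$$D^6\le\frac{4000}9\,\frac{e^2\,\Gamma^6\tau^4}{GM\,J_2^2R^4p^5}\le\frac{384}{25}\,\frac{\Gamma^6\tau^4}{GM\,J_2^2R^9}\qquad(e\ge\tfrac14).\tag{13}$$

The last step uses $p\ge R(1+e)$ and $e^2/(1+e)^5\le108/3125$.

For Mars and $T=2171$ d, Eq. (12) gives 11.6 cm and Eq. (13) gives 22 cm. Together they cover every bound orbit.

#### III) The best accuracy, and how to reach it

Consider any number of satellites, with the norm given by the RMS over time and over satellites. The differences between their measured positions and Newtonian reference orbits are

$$\mathbf d=\mu\,\boldsymbol\xi+\mathbf v+\boldsymbol\nu,\qquad \|\boldsymbol\nu\|\le\sigma .$$

Here $\boldsymbol\xi$ is the Lense–Thirring response. The unknown $\mathbf v$ belongs to the space $V$ of responses to changes of the initial states. The error $\boldsymbol\nu$ has arbitrary time dependence, and includes tracking biases and the effects of unmodelled forces.

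Let $\mathbf w$ be the component of $\boldsymbol\xi$ orthogonal to $V$. Then $D=\|\mathbf w\|$ is the quadratic mean of the individual signals (2). In particular, Eqs. (12) and (13) also limit constellations.

By a *mirror pair* I mean two reference orbits related by $\mathbf r_2(t+t_0)=\Pi\,\mathbf r_1(t)$, tracked over corresponding intervals. Here $\Pi$ is the reflection in a plane containing the spin axis, and $t_0$ is any delay.

**Theorem 2.** *The smallest error in $\mu$ that any estimator, linear or not, can guarantee is $\sigma/D$. It is attained by*

$$\hat\mu=(\mathbf d,\mathbf w)/D^2.\tag{14}$$

*For a mirror pair, this estimator has the same guarantee when $GM$ and the static zonal harmonics of all degrees have arbitrary first-order errors.*

The first part is the usual argument of optimal recovery [17]. The second uses the symmetry behind Refs. [8–10].

*Proof.* Since $\mathbf w\perp V$, one has $\hat\mu-\mu=(\boldsymbol\nu,\mathbf w)/D^2$, whose magnitude is at most $\sigma/D$.

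Conversely, fix $\mu_0$ and let $\lambda=\pm\sigma/D$. The two admissible choices

$$\mu=\mu_0+\lambda,\qquad \mathbf v=\lambda(\mathbf w-\boldsymbol\xi),\qquad \boldsymbol\nu=-\lambda\mathbf w$$

give the same data $\mu_0\boldsymbol\xi$. Every estimator errs by at least $\sigma/D$ on one of them.

Finally, $\Pi$ preserves every axisymmetric potential and reverses the spin of the planet. At corresponding times, therefore, $\mathbf w_2=-\Pi\mathbf w_1$. The response $\boldsymbol\chi$ to an error in a static axisymmetric potential obeys $\boldsymbol\chi_2=+\Pi\boldsymbol\chi_1$, modulo $V$. Hence $(\boldsymbol\chi,\mathbf w)=0$. ∎

The two theorems single out *a counter-orbiting equatorial pair* with

$$e^2\simeq\frac{\sqrt3}{2KT}.\tag{15}$$

For smaller eccentricities the pericentre is poorly located. For larger ones, a tiny error in $e$ changes the Newtonian apsidal rate enough to hide the effect. Counter-orbiting equatorial satellites also appear in the gravitomagnetic clock effect [18]. The signal there is a difference of periods, which is absorbed by $\delta a\sim a\varepsilon/n$. Here it is carried by the apsides.

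The table evaluates Eqs. (6)–(10). For the Earth I use $S=5.86\times10^{33}$ kg m$^2$ s$^{-1}$, $a=12270$ km and $T=10$ yr, so that $a\theta=0.284$ m and $u=18.6$ at $e=0$.

| Planet | Configuration | $D$ | $\sigma/D$ for $\sigma=1$ cm |
|---|---|---|---|
| Mars | MGS | $\le7.0$ mm | $\ge140\%$ |
| Mars | circular polar pair, same $a$ | 6.7 mm | 150% |
| Mars | equatorial pair, same $a$, $e=0.047$ | 11.3 cm | 8.9% |
| Earth | LAGEOS–LARES 2 geometry ($110^\circ$, $70^\circ$) | 0.21 m | 4.7% |
| Earth | equatorial pair, same $a$, $e=0.114$ | 1.37 m | 0.73% |

By Eq. (12), the martian equatorial pair is within 3% of the best constellation with eccentricities up to 0.6. By Eq. (13), it is within a factor of two of any constellation. Both statements hold even if the competitor knows the gravity field perfectly. Around the Earth, the gain over the geometry now in use is a factor of 6.4.

These are worst-case figures at equal $\sigma$. They do not contradict Ref. [11], because only the component of the error along $\mathbf w$ matters. They do show that a $10^{-3}$ test with that geometry requires this component to be controlled to about 0.2 mm.

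Random errors can be averaged. For $N$ densely and evenly spaced positions with independent errors of variance $\sigma_0^2$ per axis, the estimator (14) has standard deviation $\sigma_0/(D\sqrt N)$. On a fixed orbit with $N\propto T$, this eventually falls as $T^{-1/2}$, instead of the $T^{-3/2}$ expected for a linear trend.

#### IV) The MGS overlaps

Take a circular orbit, and fit Newtonian orbits to two consecutive arcs of lengths $T_1$ and $T_2$ in the sense of Eq. (2). The arcs overlap for one revolution, which is negligible compared with their lengths. Define

$$\tan\phi_j=zKT_j/\sqrt{12}.$$

The minimum of $P_2\beta^2+W_2(1-\beta)^2$ is reached at $\beta_j=\sin^2\phi_j$. At the junction, the two fits therefore have the errors

$$\delta i_j=-\frac\theta s\sin^2\phi_j,\qquad s\,\delta\Omega_1=\frac{\sqrt3\,\theta}{2s}\sin2\phi_1,\qquad s\,\delta\Omega_2=-\frac{\sqrt3\,\theta}{2s}\sin2\phi_2 .$$

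Insert their differences in the last term of Eq. (4), with $B=\frac12$. The out-of-plane RMS overlap is

$$\Delta N=\frac{a\theta}{\sqrt2\,s}\,\sin(\phi_1+\phi_2)\sqrt{1+2\cos^2(\phi_1-\phi_2)}\ \le\ \sqrt{\frac32}\,\frac{a\theta}s.\tag{16}$$

This expression *does not depend on the time elapsed since the start of the mission*. For MGS it gives 4.6 mm with 4-day arcs and 6.6 mm with 6-day arcs. No choice of arc lengths gives more than $b=11.7$ mm, whereas the observed mean is 1.6 m.

If other errors are present, the triangle inequality shows that frame-dragging changes each RMS overlap by at most $b$. For evenly spaced epochs $t_j$ centred on zero, it then changes a fitted slope by at most

$$b\,\frac{\sum_j|t_j|}{\sum_jt_j^2}\simeq\frac{3b}T=5.9\ {\rm mm\,yr^{-1}}.$$

This is less than 1% of the slope reported in Ref. [2], and makes Krogh's objection quantitative.

The same calculation explains why the large drifts of Ref. [6] do not accumulate in the record. It applies to any constant error in the node rate, which simply replaces $\varepsilon$. The fits suppress such an error and the Lense–Thirring precession *by the same factor*.

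The real fits weight Doppler data rather than positions, so the numerical factor in Eq. (16) does not apply to them exactly. Equation (10), however, involves no weighting. It says that a single Newtonian trajectory follows the relativistic one to 7 mm RMS over the entire data span.

#### V) Beyond the secular model

The boundedness found in I) is not an artefact of averaging, or of keeping only $J_2$. MGS flew on a nearly frozen orbit, and for frozen orbits there is an exact statement.

Let $U$ be any smooth axisymmetric potential, and consider

$$H=\tfrac12\mathbf p^2+U+2\Gamma p_\varphi/r^3 .$$

A frozen orbit is a periodic orbit of the meridional motion, at energy $\mathcal E$ and axial momentum $p_\varphi\ne0$. Denote its period by $P$ and its advance in longitude per period by $\Phi$.

**Proposition.** *Suppose that, at $\Gamma=0$, the isoenergetic return map of a frozen orbit has no eigenvalue 1, and that $\partial(P,\Phi)/\partial(\mathcal E,p_\varphi)\neq0$. For small $\Gamma$, its relativistic continuation stays within $O(\Gamma)$ of a Newtonian orbit of the same potential, uniformly for all time.*

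*Proof.* By the first hypothesis and the implicit function theorem, the periodic orbit continues smoothly in $(\mathcal E,p_\varphi,\Gamma)$. By the second, there is a Newtonian member of this family with the same $P$ and $\Phi$ as the relativistic one, whose parameters differ by $O(\Gamma)$.

Start both orbits on the same section and at the same longitude. Over one period they differ by $O(\Gamma)$. Both satisfy $\mathbf r(t+P)=\mathsf R(\Phi)\,\mathbf r(t)$, where $\mathsf R$ is the rotation about the spin axis. Their distance is therefore periodic. ∎

For a nearly circular orbit in a field dominated by $J_2$, the eigenvalues are $\exp(\pm\mathrm i\dot\omega P)$ and the Jacobian is $-KP\,(dP/d\mathcal E)/(na^2)$, to leading order. Both hypotheses then hold away from the critical inclination.

For a uniformly rotating planet with tesseral harmonics, the Hamiltonian is autonomous in the body frame. Kolmogorov's theorem [13] gives the same conclusion on every analytic, nondegenerate invariant torus with Diophantine frequencies. I have not verified those hypotheses for the actual MGS trajectory.

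The sharp constant and the numerical limits are established for the secular model only. That model omits the other martian harmonics, which are individually a few per cent of $J_2$ or less. It also omits the solar tide, which matters for distant orbits. The value of $\sigma$ attainable by a real equatorial pair depends on drag, radiation pressure, tesseral and time-varying gravity, and injection errors, and would require a mission study. The requirement on such a mission follows from III): $\sigma\le1.1$ cm over six years guarantees a 10% measurement of the gravitomagnetic field of Mars, whereas the MGS orbit would need $\sigma\le0.7$ mm even with a perfectly known gravity field.
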